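\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\noindent {\bf Proof }}{\hfill $\bullet$ \vspace{0.25cm}}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\la{{\lambda}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{rem}{\indent Remark}
\newtheorem{lem}{\indent Lemma}
\newtheorem{defin}{\indent Definition}
\newtheorem{ass}{\indent Assumption}

\title{Hydrodynamic limit and storage capacity\\ for Hebbian networks of spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines the storage capacity of a network of $N$ stochastic spiking neurons with leak and reset. The synapses are given by Hebb's covariance rule applied to $P$ random overlapping assemblies of about $k=N^\beta$ neurons each.

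We show that there is a sharp critical value of $P$. If the firing rate has a threshold, this value is an explicit constant times $N^2/(k\log (N/k))$. If the firing rate vanishes like $x^r$, $r>2$, it is an explicit constant times $N(N/k)^{1-2/r}$. Below the critical value, any stimulated assembly follows the hydrodynamic equation of an isolated mean field population. When the solution tends to a stable equilibrium, it is followed for times $\exp(o(\sqrt k))$. Above the critical value (generically, in the threshold case) the description ends at a finite deterministic time, at which a positive fraction of the whole network starts to fire. Both the critical value and this time are computed from the hydrodynamic equation.
\end{abstract}

\section{Introduction}

This paper is about a system of $N$ spiking neurons whose synapses store a large number of memories. The dynamics is the one of De Masi, Galves, L\"ocherbach and Presutti (2015), with a leak in place of the gap junctions, as in Robert and Touboul (2016). A neuron with membrane potential $x$ spikes at rate $f(x)$. Its potential is then reset to $0$, and the potential of every other neuron changes by the corresponding synaptic weight.

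De Masi et al.\ (2015) take all weights equal, and prove that the distribution of the potentials converges to the solution of a non linear transport equation. Rates of convergence, long time behavior and metastability were later studied by Fournier and L\"ocherbach (2016), Cormier et al.\ (2020), L\"ocherbach and Monmarch\'e (2022) and Cormier (2024), among others. Jabin et al.\ (2024) treat arbitrary weights of order $1/N$.

A homogeneous population is meant to describe a group of similar neurons inside a much larger network. In the theory of associative memory such a group is a {\sl cell assembly}, and its self-sustained activity is the recall of one memory. Assemblies overlap, however. Every neuron belongs to many of them, and a typical synapse is the sum of the contributions of many memories. We ask whether the hydrodynamic equation still describes an assembly in this situation, and how many assemblies the network can hold before it ceases to do so.

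Theorems \ref{theo:hydro}, \ref{theo:ign} and \ref{theo:long} answer both questions for sparse random assemblies. Here is their simplest instance. Suppose that $f$ vanishes exactly up to a threshold $\theta>0$. Suppose also that the hydrodynamic equation, with coupling $J$ and leak $\la$, has a stable equilibrium with firing rate $p>0$ and mean potential $\bar\rho$. Then the number of assemblies of size $k$ for which this state can be sustained is
\begin{equation}\label{eq:Pc}
P_c\sim \frac{\theta^2}{2J^2\bar v}\;\frac{N^2}{k\log (N/k)},\qquad
\bar v=\frac{Jp^3}{\la^2(Jp-\la\bar\rho)}-\frac{p}{2\la}.
\end{equation}
With $(1-\eps)P_c$ assemblies, any one of them stays active, and the others stay silent, for a stretched exponential time. With $(1+\eps)P_c$ assemblies, the activity of one assembly makes of the order of $N$ neurons fire within a bounded time. For firing rates without a threshold the limit contains an additional equation, which describes the neurons outside the assembly, and the capacity is the point where its solution starts to blow up.

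Storage capacity has been studied since Hopfield (1982) and Amit et al.\ (1985), mostly for binary neurons. Newman (1988) and Koml\'os and Paturi (1988) proved that it is at least linear in $N$. For sparse patterns, Tsodyks and Feigel'man (1988) predicted the value $N^2/(2k\log(N/k))$, which agrees with the optimum over all weights computed by Gardner (1988). For rigorous results on sparse binary models see Gripon et al.\ (2016) and L\"owe and Vermet (2026). For spiking neurons the question goes back to Gerstner and van Hemmen (1992) and Amit and Brunel (1997). It has been approached by mean field approximations and by simulation, see Curti et al.\ (2004), Roudi and Latham (2007) and Podlaski and Machens (2024). Schmutz et al.\ (2025) show that Poisson neurons without reset follow a rate dynamics when the number of patterns is small compared to $N$. We know of no earlier proof that spiking neurons with reset can store even $cN$ Hebbian memories.

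The usual tools do not apply here. The process is not reversible and has no energy function. Mean field estimates fail because the sums $\sum_jW_{ij}^2$ of the squared weights diverge like a power of $N$. The signal-to-noise argument treats the activity as independent of the weights, whereas the neurons which fire are selected by the weights. We therefore prove the conclusion of that argument simultaneously for {\sl all} activity profiles in a suitable class. Uniform estimates were already used by Newman and by Koml\'os and Paturi. The point is that in the sparse regime they can be obtained without losing anything in the constant. They are then combined with a coupling between the assembly and an auxiliary mean field process.

In Section \ref{sec:def} we define the model and state the results. Section \ref{sec:matrix} states the estimates on the synaptic matrix, whose proofs are postponed to Appendix \ref{app:matrix}. Section \ref{sec:aux} contains the coupling. Theorems \ref{theo:hydro} and \ref{theo:long} are proved in Section \ref{sec:hydro} and Theorem \ref{theo:ign} in Section \ref{sec:ign}. Appendix \ref{app:stat} deals with the stationary solutions of the limit equation.

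\section{Model definition and main results}\label{sec:def}

Fix $J,\la>0$ and $\beta\in(0,1)$, and put
$$k=N^\beta,\qquad a=k/N,\qquad \ell=\log(1/a).$$
Let $\xi_i^\mu$, $i\le N$, $\mu\le P$, be independent Bernoulli variables of mean $a$. The {\sl assemblies} are the sets $A_\mu=\{i:\xi_i^\mu=1\}$. With $\eta^\mu_i=\xi_i^\mu-a$, the synaptic weights are
\begin{equation}\label{eq:W}
W_{ij}=\frac Jk\sum_{\mu=1}^P\eta_i^\mu\eta_j^\mu\quad (i\ne j),\qquad W_{ii}=0 .
\end{equation}
Given the assemblies, $U(t)=(U_1(t),\dots,U_N(t))$ is the Markov process on $\R^N$ with generator
$$
\mathcal L\varphi(x)=\sum_{j=1}^Nf(x_j)\big[\varphi(x+\Delta_j(x))-\varphi(x)\big]-\la\sum_{i=1}^Nx_i\frac{\partial\varphi}{\partial x_i}(x),
$$
where $(\Delta_j(x))_i=W_{ij}$ for $i\neq j$ and $(\Delta_j(x))_j=-x_j$.

\begin{ass}\label{ass:f}
$f:\R\to\R_+$ is Lipschitz continuous, non-decreasing and zero on $(-\infty,0]$, with $0<f^*:=\sup f<\infty$. One of the following holds.
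\begin{itemize}
\item[{\rm (H)}] Hard onset: $\theta:=\sup\{x:f(x)=0\}>0$. We then put $r=\infty$ and $s_N=\theta^2/(2\ell)$.
\item[{\rm (S)}] Soft onset: $f(x)\sim c_0x^r$ as $x\downarrow0$, with $c_0>0$ and $r>2$. We then put $s_N=(a/(c_0c_r))^{2/r}$, where $c_r=(2\pi)^{-1/2}\int_0^\infty x^re^{-x^2/2}dx$.
\end{itemize}
\end{ass}

\begin{ass}\label{ass:P}
$2/(r+2)<\beta<1$, and for some $\kappa>0$, called the load,
$$P\sim \kappa\, s_N\,\frac{N^2}{J^2k}.$$
\end{ass}

Both assumptions are in force throughout. We write $\sigma^2=J^2Pa/N$, so that $\sigma^2\sim\kappa s_N$.

Let $\pi_t^\mu=|A_\mu|^{-1}\sum_{i\in A_\mu}\delta_{U_i(t)}$. We metrize weak convergence by $d(\nu,\nu')=\sum_j2^{-j}|\nu(\phi_j)-\nu'(\phi_j)|$, where the $\phi_j\in C^1_c(\R)$ satisfy $|\phi_j|,|\phi_j'|\le1$ and span a dense subspace of $C_0(\R)$. Fix an integer $q\ge1$, a probability $\rho_0$ on $\R_+$ with $\rho_0(f)>0$, and a sequence $\eps_N\to0$.

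\begin{defin}
A {\em cue} is a set $\CC$ of $q$ labels together with an initial configuration $U(0)$ such that, with $A=\bigcup_{\mu\in\CC}A_\mu$:
\begin{enumerate}
\item $U_i(0)\ge0$ for $i\in A$, and $d(\pi_0^\mu,\rho_0)\le\eps_N$ for $\mu\in\CC$;
\item the set $\EE=\{i\notin A:U_i(0)\ne0\}$ has at most $\eps_Nk$ elements.
\end{enumerate}
A property of the assemblies holds {\em typically} if its probability tends to $1$. A property of the process holds {\em with high probability} if, on a typical set of assemblies, its conditional probability tends to $1$ uniformly over this set and over all cues.
\end{defin}

Thus the results concern all the stored assemblies, and the cue may depend on the weights. The case $q=1$ is the recall of a single memory. An atom of $\rho_0$ at $0$ means that only part of the assembly is stimulated.

An isolated assembly is described by the non linear process
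\begin{equation}\label{eq:X}
dX_t=(Jp_t-\la X_t)\,dt-X_{t-}\,d\mathcal N_t,\qquad p_t=\E f(X_t),
\end{equation}
where $\mathcal N$ is a counting process of intensity $f(X_{t-})$. If $X_0$ has law $\nu$ we call $\Phi_t\nu$ the law of $X_t$. Then $\rho_t=\Phi_t\rho_0$ is a weak solution of the hydrodynamic equation
\begin{equation}\label{eq:pde}
\partial_t\rho_t+\partial_x\big((Jp_t-\la x)\rho_t\big)=-f\rho_t\quad (x>0),\qquad \rho_t(0)=1/J .
\end{equation}
Since $f$ is bounded and Lipschitz, \eqref{eq:X} is well posed by the usual Gronwall argument, see e.g.\ Cormier (2024). We shall need one more macroscopic quantity,
$$v(t)=q\,\E\,\mathcal Z_t^2,\qquad \mathcal Z_t=\int_0^te^{-\la(t-s)}d\mathcal N_s .$$
It is bounded and $C^1$, with
\begin{equation}\label{eq:h}
v'=-2\la v+h,\qquad h(t)=q\,\E\big[(2\mathcal Z_t+1)f(X_t)\big].
\end{equation}

Its role can be guessed as follows. Let $N_j(t)$ count the spikes of neuron $j$, and let
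$$Z_j(t)=\int_0^te^{-\la(t-s)}dN_j(s).$$
A neuron $i\notin A\cup\EE$ which has not yet fired has potential $(WZ(t))_i$. If $Z$ were independent of $W$, this would be nearly Gaussian with variance $\sigma^2k^{-1}\sum_jZ_j^2$. The neurons of $A$ contribute $v(t)$ to $k^{-1}\sum_jZ_j^2$. Call $w(t)$ the contribution of the others.

In case (H), about $Na^{1/(\kappa (v+w))}$ outside neurons would be above threshold. This is negligible compared to $k$ as long as $\kappa (v+w)<1$. We therefore set
$$\Lambda(t)=0,\qquad t_*=\inf\{t:\kappa v(t)\ge1\}\qquad\text{in case (H).}$$
In case (S), the total firing rate outside $A$ would be $k(\kappa(v+w))^{r/2}$. We therefore let $w$ solve
\begin{equation}\label{eq:w}
w'=-2\la w+\Lambda,\qquad \Lambda=\big(\kappa(v+w)\big)^{r/2},\qquad w(0)=0 ,
\end{equation}
and call $t_*\le\infty$ its blow-up time. In both cases $t_*$ is non-increasing in $\kappa$, infinite for small $\kappa$ and finite for large $\kappa$. The {\sl critical load} is
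$$\kappa_c=\sup\{\kappa:t_*=\infty\}\in(0,\infty).$$
In case (H), $\kappa_c=1/\sup_tv(t)$.

\begin{theo}[Hydrodynamic limit]\label{theo:hydro}
Let $T<t_*$ and $\eps>0$. With high probability, for all $t\le T$ and $\mu\in\CC$,
$$d(\pi_t^\mu,\rho_t)\le\eps,\qquad \Big|\frac1k\sum_{i\notin A}N_i(t)-\int_0^t\Lambda(s)ds\Big|\le\eps .$$
The second bound also holds with $N_i(t)\wedge1$ in place of $N_i(t)$.
\end{theo}

So only $O(k)$ neurons fire up to any time $T<t_*$. This changes abruptly at $t_*$.

\begin{theo}[Ignition]\label{theo:ign}
Suppose $t_*<\infty$, and in case (H) suppose $v'(t_*)>0$. For every $T>t_*$ there is $c>0$ such that, with high probability, at least $cN$ distinct neurons spike before time $T$.
\end{theo}

By Sard's theorem the condition $v'(t_*)>0$ holds for almost every $\kappa>\kappa_c$. By Proposition \ref{prop:formula} below it holds for every $\kappa>\kappa_c$ if $\rho_0$ is stationary.

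We call a stationary law $\rho_\infty$ of \eqref{eq:X} {\sl stable} if, for some $\delta_0>0$, $\Phi_t\nu\to\rho_\infty$ uniformly over the laws $\nu$ on $\R_+$ with $d(\nu,\rho_\infty)\le\delta_0$.

\begin{theo}[Retention]\label{theo:long}
Suppose that $\kappa<\kappa_c$ and that $\rho_t$ converges to a stable stationary law. Let $T_N\to\infty$ with $\log T_N=o(\sqrt k)$. There is $C$ such that for every $\eps>0$, with high probability, the following holds for all $t\le T_N$.
\begin{enumerate}
\item $d(\pi_t^\mu,\rho_t)\le\eps$ for all $\mu\in\CC$.
\item Each assembly $A_\mu$, $\mu\notin\CC$, emits at most $\eps k$ spikes during $[t,t+1]$.
\item The neurons outside $A$ emit altogether at most $\eps k$ spikes during $[t,t+1]$ in case (H), and at most $Ck$ in case (S).
\end{enumerate}
\end{theo}

The next two statements, proved in Appendix \ref{app:stat}, give the value of $\kappa_c$ and show that the hypothesis of Theorem \ref{theo:long} can be met.

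\begin{prop}\label{prop:formula}
Let $\rho_0$ be stationary, with rate $p>0$ and mean $\bar\rho$, and let $\bar v$ be as in \eqref{eq:Pc}. Then $v'>0$, $v(t)\to q\bar v$, and
$$\kappa_c=\frac1{q\bar v}\ \text{ in case (H)},\qquad
\kappa_c=\frac{r-2}{r\,q\bar v}\Big(\frac{4\la\, q\bar v}{r-2}\Big)^{2/r}\ \text{ in case (S)}.$$
\end{prop}

\begin{prop}\label{prop:stable}
Suppose that $f=f^*$ on some half line, and let $0<c<f^*/2$. If $J$ is large enough, there is a stable stationary law $\rho_\infty$ with $\rho_\infty(f)>f^*/2$, and $\Phi_t\nu\to\rho_\infty$ whenever $\nu(f)>c$.
\end{prop}

We add a few comments.

\begin{rem}
Proposition \ref{prop:stable} and Theorem \ref{theo:long} give pattern completion: stimulating a small fraction of any assembly brings the whole of it to its active state. The number $q$ of memories which can be active together is also determined. Indeed, by scaling, $\kappa_c$ is proportional to $q^{-(1-2/r)}$.
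\end{rem}

\begin{rem}
In case (H) a stationary law with $p>0$ lives on $[0,Jp/\la]$, so that $Jp/\la>\theta$. Also $\bar v>(p/\la)^2$, by Jensen's inequality. Hence the constant in \eqref{eq:Pc} is strictly smaller than the value $1/2$ of Tsodyks and Feigel'man (1988), while the order of magnitude is the same. A soft onset, on the contrary, costs a power of $N$.
\end{rem}

\begin{rem}
We do not treat assemblies of size proportional to $N$, and Theorem \ref{theo:ign} does not describe the state reached after ignition. The lower bound on $\beta$ says that two given neurons share many assemblies. It is no restriction in case (H).
\end{rem}

Below, $c$ and $C$ are positive constants, independent of $N$, which may change from line to line. In a statement which holds typically or with high probability, $o(1)$ means smaller than any prescribed constant, uniformly in the other variables.

\section{Bounds on the synaptic matrix}\label{sec:matrix}

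For $z\in\R^N$ let $z_I$ be the vector equal to $z$ on $I$ and to $0$ elsewhere, and let
$$|z|_1=\frac1k\sum_i|z_i|,\quad |z|_2^2=\frac1k\sum_iz_i^2,\quad
[z]_n=\max_{|I|=n}\frac1n\sum_{i\in I}|z_i|,\quad m_\mu(z)=\frac Jk\sum_{j\in A_\mu}z_j .$$
The norm $[\,\cdot\,]_n$ is non-increasing in $n$, and
\begin{equation}\label{eq:markov}
\#\{i:|z_i|>y\}\le n[z]_n/y\qquad\text{if } y>[z]_n .
\end{equation}
The quantity $m_\mu(z)$ is the input that the neurons of $A_\mu$ would receive in the mean field model. We measure the error by
$$e_\mu(z)=\frac1k\sum_{i\in A_\mu}\big|(Wz)_i-m_\mu(z)\big| .$$
Finally, $K_M=\{z\in\R_+^N:|z|_1\le M,\ |z|_2\le M\}$ and $n_0=\lceil k\ell^2\rceil$.

\begin{prop}\label{prop:basic}
Typically $|A_\mu|=(1+o(1))k$, $|A_\mu\cap A_{\mu'}|=o(k)$ for $\mu\ne\mu'$, and $\max_{i,j}|W_{ij}|\le C/\sqrt k$.
\end{prop}

\begin{prop}\label{prop:H}
In case (H) there is $C$ such that, for any fixed $L\in(0,2q]$, $x>\theta\sqrt\kappa$ and $M$, the following holds typically.
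\begin{itemize}
\item[(a)] With $n=\lceil Lk\rceil$, $[Wz]_n\le C|z|_2$ whenever $|\supp z|\le n$.
\item[(b)] For every $\CC$ and every $z\in K_M$ supported in $A$, $e_\mu(z)=o(1)$ for $\mu\in\CC$, and $\#\{i\notin A:(Wz)_i>x|z|_2\}=o(k)$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:S}
In case (S), for all $M$ and $\eps>0$ there is $b_*>0$ such that the following holds typically, for all $z\in K_M$ with $|\supp z|\le n_0$.
\begin{itemize}
\item[(a)] $e_\mu(z)=o(1)$ for all $\mu$.
\item[(b)] If $\CC$ is such that $m_\mu(z)\le b_*$ for all $\mu\notin\CC$, then
$$\Big|\frac1k\sum_{i\notin A}f((Wz)_i)-\big(\kappa|z|_2^2\big)^{r/2}\Big|\le\eps,\qquad
\max_{I\subset A^c,\ |I|\le n_0}\frac1k\sum_{i\in I}f((Wz)_i)\le\eps .$$
\end{itemize}
\end{prop}

\begin{prop}\label{prop:lower}
(a) There is $c_1>0$ such that typically, whenever $|\supp z|\le c_1N$, at least $N/32$ indices $i\notin\supp z$ satisfy $(Wz)_i\ge\sigma|z|_2$.

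(b) In case (H), for $0<x<\theta\sqrt\kappa$ there is $\gamma_1>0$ such that typically, whenever $|\supp z|\le n_0$, at least $kN^{\gamma_1}$ indices $i\notin\supp z$ satisfy $(Wz)_i\ge x|z|_2$.
\end{prop}

These propositions are proved in Appendix \ref{app:matrix}. In Sections \ref{sec:aux}--\ref{sec:ign} the assemblies are fixed and satisfy their conclusions. No other use is made of their randomness.

\section{Coupling the assembly with an auxiliary process}\label{sec:aux}

\subsection{Preliminary bounds}

We construct $U$ from independent Poisson measures $\Pi_i$ of unit intensity on $\R_+\times[0,f^*]$. A mark $(t,y)$ of $\Pi_i$ is a spike if $y\le f(U_i(t-))$. The vector $WZ$ obeys the same linear equation as $U$, without the resets. Spikes occur only at positive potentials, so that resets lower the potential. Therefore
\begin{equation}\label{eq:comp}
U_i(t)\le (WZ(t))_i\quad\text{for } i\notin A\cup\EE,\ \text{ with equality if } N_i(t)=0 .
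\end{equation}

The time horizon $T$ will be either a constant or $T_N$. In both cases $N^3Te^{-c\sqrt k}\to0$ for all $c>0$. Bounding the number of marks of each $\Pi_i$ in each unit time interval, we see that with high probability $\max_iZ_i(t)\le\sqrt k$ for all $t\le T$. We tacitly stop all processes when this fails.

\begin{lem}\label{lem:mart}
Let $\varphi_i(t,y)$ be predictable, with $|\varphi_i|\le C\sqrt k$ and $\sum_i\int_0^{f^*}|\varphi_i(t,y)|dy\le Ck$. Put
$$\mathcal M_t=\frac1k\sum_i\int_0^t\!\!\int_0^{f^*}\varphi_i(s,y)\,\big(\Pi_i(ds,dy)-ds\,dy\big).$$
For fixed $L$ and $\eps>0$, outside an event of probability $C(1+T)e^{-c\sqrt k}$, we have for all $s\le t\le T$ with $t-s\le L$
$$|\mathcal M_t-\mathcal M_s|\le\eps,\qquad \Big|\int_0^te^{-\la(t-u)}d\mathcal M_u\Big|+\Big|\int_0^te^{-2\la(t-u)}d\mathcal M_u\Big|\le\eps .$$
\end{lem}

\begin{proof}
The jumps of $\mathcal M$, and its predictable quadratic variation over a unit interval, are at most $C/\sqrt k$. By Bernstein's inequality for martingales (van de Geer 1995), its oscillation over a unit interval exceeds a given constant with probability at most $2e^{-c\sqrt k}$. We take a union bound over the intervals. The second bound follows by integrating by parts on each of them and summing a geometric series.
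\end{proof}

Let $\tau\le T$ be a stopping time, and suppose that $Z\in K_M$ and $\sum_{i\in I}f(U_i)\le Ck$ before $\tau$. The lemma gives, with high probability and for all $t\le\tau$,
\begin{align}
|Z_I(t)|_1&=\int_0^te^{-\la(t-s)}\frac1k\sum_{i\in I}f(U_i(s))\,ds+o(1),\label{eq:l1}\\
|Z_I(t)|_2^2&=\int_0^te^{-2\la(t-s)}\frac1k\sum_{i\in I}(2Z_i(s)+1)f(U_i(s))\,ds+o(1).\label{eq:l2}
\end{align}
This holds simultaneously for any prescribed family of at most $N^3$ such sets $I$. Note that $P\le N^2$.

\subsection{Closeness to the hydrodynamic equation}

Write $h_N(t)=k^{-1}\sum_{i\in A}(2Z_i(t)+1)f(U_i(t))$.

\begin{prop}\label{prop:aux}
Suppose that $T$ is constant, or that $T=T_N$ and $\rho_t$ converges to a stable stationary law. For all $M$ and $\eps>0$ there is $\eps_1>0$ with the following property. Let $\tau\le T$ be a stopping time such that $Z(t)\in K_M$ and $e_\mu(Z(t))\le\eps_1$ for all $t<\tau$ and $\mu\in\CC$. Then with high probability
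$$d(\pi_t^\mu,\rho_t)\le\eps\ \ (\mu\in\CC),\qquad |h_N(t)-h(t)|\le\eps\qquad\text{for } t<\tau,$$
and $\big||Z_A(t)|_2^2-v(t)\big|\le\eps$ for $t\le\tau$.
\end{prop}

\begin{proof}
We shall use the continuity of \eqref{eq:X} in its initial law: if $\nu_j\to\nu$ and $\phi$ is continuous on $[0,\infty]^2$, then $\E_{\nu_j}\phi(X_t,\mathcal Z_t)\to\E_\nu\phi(X_t,\mathcal Z_t)$ locally uniformly in $t$. To see this, let the initial values converge almost surely and use the same Poisson measure. Then $\Delta(t)=\E|f(X^j_t)-f(X_t)|$ is at most $C\,\E(|X_0^j-X_0|\wedge1)+C\int_0^t\Delta$, and the two spike trains differ before $t$ with probability at most $\int_0^t\Delta$.

Fix $\mu\in\CC$. In the four steps below $i\in A_\mu$ and $t<\tau$.

{\bf The auxiliary process.} Let $Y_i(0)=U_i(0)$. Let $Y_i$ decay at rate $\la$, increase by $J/k$ at each spike of another neuron of $A_\mu$, and be reset to $0$ at each spike of $i$. The spikes are those of the true process. Put $D_i(t)=(WZ(t))_i-m_\mu(Z(t))$, and let $t_i$ be the last spike of $i$ up to time $t$, or $0$ if there is none. Then
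$$U_i(t)-Y_i(t)=D_i(t)-e^{-\la(t-t_i)}D_i(t_i).$$
The last term is bounded in absolute value by $\int_0^te^{-\la(t-s)}(|D_i(s-)|+J/k)\,dN_i(s)$. By Proposition \ref{prop:basic}, $|D_i|\le C\sqrt k$. So Lemma \ref{lem:mart} applies and gives
\begin{equation}\label{eq:UY}
\frac1k\sum_{i}|U_i(t)-Y_i(t)|\le C\eps_1 .
\end{equation}
We call $\nu_t$ the empirical law of the $Y_i(t)$. It is a law on $\R_+$.

{\bf Comparison on a time window.} Fix $L$ and an integer $n\le T$. For $t\in[n,n+L]$ let $\bar p_t=(\Phi_{t-n}\nu_n)(f)$. Let $\bar Y_i$ start from $Y_i(n)$ at time $n$, have drift $J\bar p_t-\la\bar Y_i$, and jump to $0$ at the marks $(t,y)$ of $\Pi_i$ with $y\le f(\bar Y_i(t-))$. Let $\bar Z_i(t)$ be the sum of $e^{-\la(t-s)}$ over its jump times $s\in(n,t]$. Given the past up to time $n$, the pairs $(\bar Y_i,\bar Z_i)$ are independent. The average of their laws is the law of $(X,\mathcal Z)$ started from $\nu_n$.

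Let $\phi$ be continuous on $[0,\infty]^2$. Except with probability $Ce^{-ck}$, the empirical mean of $\phi(\bar Y_i,\bar Z_i)$ stays within $\eps_1$ of its conditional expectation on $[n,n+L]$. This follows from Hoeffding's inequality on a fine time grid, because between two grid points only a small fraction of the $\Pi_i$ have a mark, and the drift changes $\phi$ by a uniformly small amount. Taking $\phi=f$ and using Lemma \ref{lem:mart}, the total number of jumps of the $\bar Y_i$ in $(n,t]$ is $k(\int_n^t\bar p_s\,ds+O(\eps_1))$. Here constants may depend on $L$.

Let $kR(t)$ be the number of marks in $(n,t]$ which produce a reset in exactly one of $U_i$ and $\bar Y_i$. The number of true spikes of $A_\mu$ in $(n,t]$, divided by $k$, is then within $R(t)+C\eps_1$ of $\int_n^t\bar p_s\,ds$. If neuron $i$ has had no such mark, an integration by parts from its last reset (or from time $n$) gives $|Y_i(t)-\bar Y_i(t)|\le 2J(R(t)+C\eps_1)$. Together with \eqref{eq:UY},
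$$\frac1k\sum_i|f(U_i(t))-f(\bar Y_i(t))|\le C(\eps_1+R(t)).$$
The left hand side is the intensity of $R$. Lemma \ref{lem:mart} and Gronwall's lemma yield $R(t)\le C\eps_1$.

We conclude that, for given $L$, $\phi$ and $\eps_2>0$, and for $\eps_1$ small enough, with high probability
\begin{equation}\label{eq:window}
\Big|\frac1{|A_\mu|}\sum_i\phi\big(Y_i(t),Z_i(t)-e^{-\la(t-n)}Z_i(n)\big)-\E_{\nu_n}\phi(X_{t-n},\mathcal Z_{t-n})\Big|\le\eps_2
\end{equation}
for all integers $n$ and all $t\in[n,n+L]$ with $t<\tau$. In particular $d(\nu_t,\Phi_{t-n}\nu_n)$ can be made arbitrarily small for these $n$ and $t$.

{\bf Iteration.} We claim that, for given $\eps_3>0$ and small $\eps_1$, with high probability
\begin{equation}\label{eq:shadow}
d(\nu_t,\rho_t)\le\eps_3\qquad\text{for all } t<\tau .
\end{equation}
For constant $T$ this follows from \eqref{eq:window} with $n=0$ and from continuity. For $T=T_N$ we may assume $\eps_3\le\delta_0$. Choose an integer $L_0$ such that $d(\Phi_t\nu,\rho_\infty)\le\eps_3/4$ for $t\ge L_0$, both when $\nu=\rho_0$ and when $d(\nu,\rho_\infty)\le\delta_0$. By the case of constant $T$ we may assume $d(\nu_t,\rho_t)\le\eps_3/2$ on $[0,2L_0]$, so that $d(\nu_{L_0},\rho_\infty)\le\delta_0$. If $d(\nu_{jL_0},\rho_\infty)\le\delta_0$, then \eqref{eq:window} with $L=2L_0$ gives $d(\nu_t,\rho_\infty)\le\eps_3/2$ on $[(j+1)L_0,(j+2)L_0]$. By induction we get \eqref{eq:shadow}. With \eqref{eq:UY} this proves the bound on $d(\pi_t^\mu,\rho_t)$.

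{\bf The second moment.} Let $L$ and $K$ be large integers and $n=(\lfloor t\rfloor-L)_+$. In $k^{-1}\sum_i(2Z_i(t)+1)f(U_i(t))$ we remove $e^{-\la(t-n)}Z_i(n)$ from $Z_i(t)$, truncate what remains at $K$, and replace $U_i$ by $Y_i$. Since $Z\in K_M$ and $Z(0)=0$, the error is at most $C(e^{-\la L}+1/K+K\eps_1)$. The first two operations change $h(t)/q$ by at most $C(e^{-\la L}+1/K)$. They turn it into $\E_{\rho_n}\phi(X_{t-n},\mathcal Z_{t-n})$ with $\phi(x,z)=(2(z\wedge K)+1)f(x)$. The two expressions obtained are close by \eqref{eq:window}, \eqref{eq:shadow} and continuity, uniformly in $n$ because the $\rho_n$ stay in a compact set.

It remains to sum over $\mu\in\CC$. The neurons counted more than once are $o(k)$ in number, so they contribute $o(1)$ by the Cauchy--Schwarz inequality. This proves the bound on $h_N-h$. The bound on $|Z_A|_2^2-v$ follows from \eqref{eq:h} and \eqref{eq:l2}, after decreasing $\eps$.
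\end{proof}

\section{Hydrodynamic limit for the network}\label{sec:hydro}

We prove Theorems \ref{theo:hydro} and \ref{theo:long} together. Thus either $T<t_*$ is constant, or $T=T_N$ and the hypotheses of Theorem \ref{theo:long} hold. We may enlarge $T$ slightly in the first case and by $2$ in the second, so the end of the time interval plays no role. Put
$$\Lambda_N(t)=\frac1k\sum_{i\notin A}f(U_i(t)).$$
We shall use that a set $I$ emits at most $e^\la k|Z_I(t+1)|_1$ spikes during $[t,t+1]$.

\subsection{Hard onset}\label{sec:hard}

Choose $v_1$, independent of $N$, with $\sup_{t\le T}v(t)<v_1<1/\kappa$; if $T=T_N$ we take the supremum over all $t$. Choose $x>\theta\sqrt\kappa$ such that $\theta_1:=x\sqrt{v_1}<\theta$. For small $\zeta\in(0,1)$, let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{eq:tauH}
|Z_A|_2^2\le v_1,\qquad |Z_{A^c}|_1\le\zeta,\qquad |Z_{A^c}|_2^2\le\zeta
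\end{equation}
fails. Before $\tau$ we have $Z\in K_M$, with $M$ independent of $\zeta$.

Let $t<\tau$ and $n=\lceil\zeta k\rceil$. As in Cand\`es et al.\ (2006), order the coordinates of $Z_{A^c}$ decreasingly and cut them into blocks $z^1,z^2,\dots$ of size $n$. Each coordinate of $z^{j+1}$ is at most the average of those of $z^j$. Hence
$$\sum_j|z^j|_2\le|Z_{A^c}|_2+\sqrt{k/n}\,|Z_{A^c}|_1\le2\sqrt\zeta .$$
By Proposition \ref{prop:H}(a), $[WZ_{A^c}]_n\le C\sqrt\zeta$, with $C$ independent of $\zeta$. Together with Proposition \ref{prop:H}(b) this gives
\begin{equation}\label{eq:eH}
e_\mu(Z(t))\le C\sqrt\zeta\qquad(\mu\in\CC).
\end{equation}

By \eqref{eq:comp}, a neuron outside $A\cup\EE$ can fire only if $(WZ_A)_i>\theta_1$ or $(WZ_{A^c})_i>\theta-\theta_1$. There are $o(k)$ neurons of the first kind, by Proposition \ref{prop:H}(b), and at most $C\zeta^{3/2}k$ of the second, by \eqref{eq:markov}. So $\Lambda_N(t)\le C\zeta^{3/2}$, and
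$$\frac1k\sum_{i\notin A}Z_if(U_i)\le|Z_{A^c}|_2\,(f^*\Lambda_N)^{1/2}\le C\zeta^{5/4}.$$
Let $\eps$ be small, and then $\zeta$ small. By \eqref{eq:l1}, \eqref{eq:l2} and Proposition \ref{prop:aux}, with high probability
$$\big||Z_A(t)|_2^2-v(t)\big|\le\eps,\qquad |Z_{A^c}(t)|_1\le C\zeta^{3/2},\qquad|Z_{A^c}(t)|_2^2\le C\zeta^{5/4}$$
for all $t\le\tau\wedge T$. Thus \eqref{eq:tauH} holds with strict inequalities at time $\tau\wedge T$, which forces $\tau>T$. Both theorems follow in case (H), from Proposition \ref{prop:aux} and the bound on $|Z_{A^c}|_1$.

\subsection{Soft onset}

Write $g(y)=(\kappa y)^{r/2}$. We first claim that there are $K$ and $\zeta_0>0$, independent of $N$, such that every absolutely continuous $y\geq 0$ with
\begin{equation}\label{eq:super}
y(0)=0,\qquad y'\le-2\la y+g(v+y+\zeta_0)+\zeta_0
\end{equation}
stays below $K$ up to time $T$. For constant $T<t_*$ this is continuous dependence for \eqref{eq:w}. For $\kappa<\kappa_c$, take $\kappa'\in(\kappa,\kappa_c)$ and let $\tilde w$ solve \eqref{eq:w} with $\kappa'$. It is global. It is therefore bounded, since a solution which becomes large blows up. For small $c$ we have
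$$(\kappa(x+2c))^{r/2}\le(\kappa'x)^{r/2}+\la c\qquad\text{for all }x\ge0 .$$
Indeed either $\kappa(x+2c)\le\kappa'x$, or $x\le Cc$ and the left hand side is $O(c^{r/2})$. So $\tilde w+c$ is a supersolution of \eqref{eq:super} with $\zeta_0=\min(c,\la c)$, which proves the claim.

Put $M_2=(\sup v+K+1)^{1/2}$, $M_1=1+(2qf^*+g(M_2^2)+2)/\la$ and $M=M_1\vee M_2$. For small $\zeta\in(0,1)$ take $b_*$ from Proposition \ref{prop:S} with $\eps=\zeta$. Decrease it so that $b_*\le\zeta$ and $Jf(b_*)\le\la b_*/2$. Let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{eq:tauS}
|Z|_2\le M_2,\qquad|Z|_1\le M_1,\qquad \max_{\mu\notin\CC}m_\mu(Z)\le b_*
\end{equation}
fails.

Before $\tau$ there are at most $e^\la Mk$ spikes per unit time. So fewer than $n_0$ neurons have fired during the last $\ell^{3/2}$ time units, and the other coordinates of $Z(t)$ are smaller than any power of $1/N$. Hence Proposition \ref{prop:S} applies to $Z(t)$, up to errors $o(1)$. By its part (a), the hypothesis of Proposition \ref{prop:aux} holds for any $\eps_1$. By its part (b) and \eqref{eq:comp},
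\begin{equation}\label{eq:LS}
\Lambda_N\le g(|Z|_2^2)+2\zeta,\qquad \frac1k\sum_{i\in I}f(U_i)\le2\zeta\quad(I\subset A^c,\ |I|\le n_0).
\end{equation}
Take for $I$ the $n_0$ neurons of $A^c$ with the largest rates. The remaining rates are at most $2\zeta k/n_0$, so $k^{-1}\sum_{i\notin A}f(U_i)^2\le C\zeta$. By the Cauchy--Schwarz inequality, $k^{-1}\sum_{i\notin A}Z_if(U_i)\le C\sqrt\zeta$.

Let $y(t)=\int_0^te^{-2\la(t-s)}\Lambda_N(s)ds$. By \eqref{eq:l2} and Proposition \ref{prop:aux}, with high probability
\begin{equation}\label{eq:Qy}
\big||Z(t)|_2^2-v(t)-y(t)\big|\le C\sqrt\zeta\qquad(t\le\tau\wedge T).
\end{equation}
For small $\zeta$, \eqref{eq:LS} and \eqref{eq:Qy} show that $y$ satisfies \eqref{eq:super} up to time $\tau\wedge T$. So $y\le K$ and $|Z|_2<M_2$. By \eqref{eq:l1} and \eqref{eq:LS}, $|Z|_1<M_1$.

Finally let $\mu\notin\CC$. Since $|A_\mu\cap(A\cup\EE)|=o(k)$, \eqref{eq:comp} and Proposition \ref{prop:S}(a) give $k^{-1}\sum_{i\in A_\mu}f(U_i)\le f(b_*)+o(1)$. By \eqref{eq:l1},
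$$m_\mu(Z(t))\le Jf(b_*)/\la+o(1)<b_* .$$
Thus all the inequalities \eqref{eq:tauS} are strict at time $\tau\wedge T$, and $\tau>T$. This proves Theorem \ref{theo:long} and the first bound of Theorem \ref{theo:hydro}.

When $T$ is constant, only $O(k)$ neurons fire before $T$. By Proposition \ref{prop:S}(b) and the equality in \eqref{eq:comp}, the neurons outside $A$ which have not yet fired have total rate at least $k(g(|Z|_2^2)-3\zeta)$. With \eqref{eq:LS} and \eqref{eq:Qy} this gives $|y'+2\la y-g(v+y)|\le C\sqrt\zeta$, whence $|y-w|\le C\sqrt\zeta$ by Gronwall's lemma. So the rate of all spikes outside $A$, and the rate of first spikes outside $A$, both equal $k(\Lambda(t)+O(\sqrt\zeta))$. Lemma \ref{lem:mart} completes the proof of Theorem \ref{theo:hydro}. \hfill$\bullet$

\section{Ignition}\label{sec:ign}

We prove Theorem \ref{theo:ign}. Let $n(t)=|\supp Z(t)|$ be the number of neurons which have fired. For $t\le T$ every non zero coordinate of $Z(t)$ is at least $e^{-\la T}$. By \eqref{eq:comp} and Proposition \ref{prop:lower}(a), as long as $t\le T$ and $n(t)\le c_1N$, the counting process $n(\cdot)$ has intensity at least $\Gamma(n(t))$, where
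$$\Gamma(n)=\frac N{64}\,f\big(\sigma e^{-\la T}\sqrt{n/k}\big).$$
Up to time $T$, its passage times are therefore stochastically bounded by sums of independent exponential variables with rates $\Gamma(n)$.

{\bf Soft onset.} Here $f(x)\ge c\min(x^r,1)$ for $x\ge0$, and $N\sigma^r\ge ck$. So $\Gamma(n)\ge c\min(k(n/k)^{r/2},N)$. Since $r>2$, we can choose $M$ large and $c_2\le c_1$ small so that
$$\sum_{Mk\le n\le c_2N}\frac1{\Gamma(n)}\le\frac{T-t_*}2 .$$
The corresponding sum of exponential variables has variance $O(1/k)$. Moreover $\int_0^t\Lambda\ge w(t)\to\infty$ as $t\uparrow t_*$, so that $n(t_*)\ge Mk$ with high probability, by Theorem \ref{theo:hydro}. Hence $n(T)\ge c_2N$ with high probability.

{\bf Hard onset.} We first show that $\kappa|Z|_2^2$ goes strictly above $1$. This does not follow from Theorem \ref{theo:hydro}, which stops before $t_*$. Choose $c_3>0$ and $u\in(0,t_*)$ such that $t_*+2u<T$ and $v'\ge2c_3$ on $[t_*-u,t_*+u]$. Let $\tau$ be the minimum of $t_*+u$ and of the first time at which \eqref{eq:tauH} fails, where now $v_1=1+1/\kappa$.

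The proof of \eqref{eq:eH} did not use the value of $v_1$. So we can fix $\zeta$ for which the conclusion of Proposition \ref{prop:aux} holds up to $\tau$ with $\eps=c_3/(1+2\la)$. The drift $-2\la|Z_A|_2^2+h_N$ of $|Z_A|_2^2$ is then at least $v'-c_3$. By Lemma \ref{lem:mart},
$$|Z_A(t)|_2^2\ge|Z_A(s)|_2^2+c_3(t-s)-o(1)\qquad(t_*-u\le s\le t\le\tau).$$
For fixed $s\in(t_*-u,t_*)$, Section \ref{sec:hard} shows that with high probability $\tau>s$ and $|Z_A(s)|_2^2=v(s)+o(1)$. Also $|Z_{A^c}|_2^2\ge e^{-\la T}|Z_{A^c}|_1$. Whichever condition determines $\tau$, we get
$$|Z(\tau)|_2^2\ge v(s)+\min\{c_3u,\ e^{-\la T}\zeta,\ 1\}-o(1).$$
Taking $s$ close to $t_*$ gives $\kappa|Z(\tau)|_2^2\ge1+2c_4$ for some $c_4>0$. Since $e^{\la t}Z_i(t)$ is non-decreasing, $\kappa|Z|_2^2\ge1+c_4$ during a fixed positive time after $\tau$.

Choose $x<\theta\sqrt\kappa$ with $x\sqrt{(1+c_4)/\kappa}>\theta$. During that time, and while $n(t)\le n_0$, Proposition \ref{prop:lower}(b) shows that $n(\cdot)$ has intensity at least $ckN^{\gamma_1}$. So with high probability it reaches $n_0$ by time $\tau+o(1)$. For $n\ge n_0$ we have $\sigma\sqrt{n/k}\ge c\sqrt\ell$, hence $\Gamma(n)\ge cN$. Since $T-\tau>u$, we conclude that $n(T)\ge cN$ with high probability. \hfill$\bullet$

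\appendix

\section{Proof of Propositions \ref{prop:basic}--\ref{prop:lower}}\label{app:matrix}

Put $\chi=a+1/k$. By Assumption \ref{ass:P} there is $\gamma>0$ such that $\sigma^2\ge N^{5\gamma}\chi$ for large $N$. Moreover $\sigma^2\ell\le C$, and $\sigma\le N^{-c}$ in case (S). We set
$$\delta=\sigma N^{-\gamma},\qquad x_0=3\sigma\sqrt\ell .$$
Recall that $\ell=(1-\beta)\log N$. We write $\langle\cdot,\cdot\rangle$ for the usual scalar product of $\R^N$, and call $(\xi_i^\mu)_{\mu\le P}$ the {\sl row} of $i$.

\subsection{Typical assemblies}

\begin{lem}\label{lem:typ}
On an event $\Omega_N$ of probability tending to $1$,
$$|A_\mu|=(1+o(1))k,\qquad|A_\mu\cap A_{\mu'}|\le Ck\chi\ell\quad(\mu\neq\mu'),\qquad|W_{ij}|\le C/\sqrt k,$$
and $\sum_\mu\langle\eta^\mu,z\rangle^2=(1+o(1))Pa\langle z,z\rangle$ for all $z\in\R^N$. The terms $o(1)$ are bounded by a deterministic sequence.
\end{lem}

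\begin{proof}
The first two statements are Chernoff bounds. The sum in \eqref{eq:W} has bounded terms and variance at most $Pa^2=\sigma^2k/J^2$, and this number is much larger than $\ell$. Bernstein's inequality gives $|W_{ij}|\le C\sigma\sqrt{\ell/k}$ for all $i,j$.

For the last statement we use the matrix Chernoff bound (Tropp 2012). It concerns a sum of independent non-negative $N\times N$ matrices of norm at most $R$, whose mean has spectrum in $[m_-,m_+]$. For $\eps\in(0,1)$, the spectrum of the sum lies in $[(1-\eps)m_-,(1+\eps)m_+]$, except with probability $2Ne^{-\eps^2m_-/(3R)}$. We apply it to $\eta^\mu(\eta^\mu)^{\sf T}1_{\{|A_\mu|\le3k/2\}}$, with $R=2k$ and $m_\pm=(1+o(1))Pa$. This suffices because $Pa/k=\sigma^2/(J^2a)\ge N^{5\gamma}/J^2$.
\end{proof}

This contains Proposition \ref{prop:basic}.

\subsection{Decomposition of the input}

Let $z$ be supported in a set $S$, with $|z|_2=1$. For $i\notin S$,
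$$(Wz)_i=\sum_\mu b_\mu\eta_i^\mu,\qquad b_\mu=\frac Jk\langle\eta^\mu,z\rangle .$$
The $b_\mu$ depend only on the rows of $S$. A few of them may be large, since $z$ may be aligned with some assemblies. Let $B=\{\mu:|b_\mu|>\delta\}$. We call $z$ {\sl regular} if
\begin{equation}\label{eq:reg}
|B|\le N^{-\gamma}/\chi,\qquad\sum_{\mu\in B}b_\mu^2\le2J^2,\qquad a\sum_\mu b_\mu^2=(1+o(1))\sigma^2 ,
\end{equation}
with the $o(1)$ of Lemma \ref{lem:typ}. Regularity depends only on the rows of $S$.

On $\Omega_N$ every unit vector is regular. The third condition is in Lemma \ref{lem:typ}. For the others, note that $|\langle\eta^\mu,\eta^{\mu'}\rangle|\le Ck\chi\ell$ for $\mu\ne\mu'$. So the Gram matrix of any set $B'$ of at most $N^{-\gamma}/\chi$ vectors $\eta^\mu$ has norm at most $2k$, and $\sum_{B'}b_\mu^2\le2J^2$. As $\delta^2N^{-\gamma}/\chi\to\infty$, the set $B$ cannot have $\lfloor N^{-\gamma}/\chi\rfloor$ elements or more, and we may take $B'=B$.

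For $i\notin S$ we write $(Wz)_i=u_i+G_i$, where
$$u_i=\sum_{\mu\in B}b_\mu\xi_i^\mu,\qquad G_i=\sum_{\mu\notin B}b_\mu\eta_i^\mu-a\sum_{\mu\in B}b_\mu .$$

{\bf The aligned part.} By \eqref{eq:reg}, $\sum_B|b_\mu|\le C(N^{-\gamma}/\chi)^{1/2}$. Let $u_i^*=\max_{\mu\in B}|b_\mu|\xi_i^\mu$, with $u_i^*=0$ if $B$ is empty. Then
$$(|u_i|-u_i^*)_+^2\le\sum_{\mu\ne\mu'\in B}|b_\mu b_{\mu'}|\xi_i^\mu\xi_i^{\mu'}.$$
On $\Omega_N$ the bound on the intersections gives
\begin{equation}\label{eq:u1}
\sum_i(|u_i|-u_i^*)_+^2\le Ck\ell N^{-\gamma}=o(k),
\end{equation}
and, for every $\mu$,
\begin{equation}\label{eq:u2}
\sum_{i\in A_\mu}|u_i-b_\mu|\le\delta|A_\mu|+Ck\chi\ell\sum_{\mu'\in B}|b_{\mu'}|=o(k).
\end{equation}

{\bf The Gaussian part.} Condition on the rows of $S$ and suppose that $z$ is regular. The $G_i$, $i\notin S$, are then i.i.d.\ and independent of the $u_i$. Each is a constant of size at most $\delta$, plus a sum of independent centered terms bounded by $\delta$, with variance $(1+o(1))\sigma^2$. So $G_i/\sigma$ is asymptotically standard Gaussian, uniformly in $z$, and
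$$\E\, e^{tG_i}\le2\exp\big((1+o(1))t^2\sigma^2/2\big)\qquad\text{for }|t|\le\ell/\sigma .$$
Using $e^{t(|G|-x)_+}\le1+e^{t|G|-tx}$ we get, for a given $I\subset S^c$ and $0\le t\le\ell/\sigma$,
\begin{equation}\label{eq:exc}
\PP\Big[\sum_{i\in I}(|G_i|-x)_+\ge y\Big]\le\exp\Big(-ty+4|I|\,e^{-tx+(1+o(1))t^2\sigma^2/2}\Big).
\end{equation}

{\bf Fine nets.} Let $ck\le n\le n_0$. For each $S$ with $|S|\le n$ fix an $N^{-10}$-net of the unit vectors supported in $S$. There are at most $e^{C_0n\ell}$ net points in all, with $C_0$ depending only on $\beta$. On $\Omega_N$, replacing $z$ by the nearest point of the net of $S$ changes each $(Wz)_i$ and each $b_\mu$ by less than $N^{-8}$. This is negligible in all that follows. Apply \eqref{eq:exc} with $t=\sqrt\ell/\sigma$ and $x=x_0$, and take a union bound. We find that typically, at every net point,
\begin{equation}\label{eq:net}
\sum_{i\notin S}(|G_i|-x_0)_+\le(C_0+1)\,n\,\sigma\sqrt\ell .
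\end{equation}

{\bf Decoupling.} Indices inside the support are handled by a standard device, see Vershynin (2018), Chapter 6. Let $V$ be a matrix with zero diagonal and $D$ a uniformly chosen subset of $\{1,\dots,N\}$. Then $(Vz)_i$ is the mean of $4\cdot1_{\{i\in D\}}(Vz_{D^c})_i$. By Jensen's inequality, for any set $I$ and any convex $\Psi\ge0$ with $\Psi(0)=0$,
\begin{equation}\label{eq:dec}
\sum_{i\in I}\Psi((Vz)_i)\le\max_{S\subset\supp z}\ \sum_{i\in I\setminus S}\Psi\big(4(Vz_S)_i\big).
\end{equation}

Finally, for a set $F$ of at most $q$ labels, let $W^F$ be the matrix \eqref{eq:W} without the terms $\mu\in F$. Expanding these terms gives, uniformly for $|z|_1$ and $|z|_2$ bounded,
\begin{equation}\label{eq:id}
(Wz)_i=(W^Fz)_i+\sum_{\mu\in F}\xi_i^\mu m_\mu(z)+O(a+k^{-1/2}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:H}}

(a) At a net point, $|b_\mu|\le J|z|_1\le J\sqrt{3q}$. By \eqref{eq:u1} and \eqref{eq:net}, for $|I|=n$,
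$$\frac1n\sum_{i\in I\setminus S}|(Wz)_i|\le J\sqrt{3q}+o(1)+x_0+(C_0+1)\sigma\sqrt\ell\le C,$$
with $C$ independent of $L$. We conclude by \eqref{eq:dec} with $\Psi(y)=|y|$.

(b) To obtain the sharp constant we need nets with only $e^{O(k)}$ points. Fix $\CC$, condition on $\xi^\mu$ for $\mu\in\CC$, and suppose $|A|\le2qk$. Let $V=W^\CC$ and let $z$ be a unit vector supported in $S\subset A$. On $\Omega_N$, the Cauchy--Schwarz inequality gives $|b_\mu|\le C\sqrt{\chi\ell}\le\delta$ for $\mu\notin\CC$, and $a\sum_\mu b_\mu^2\le(1+o(1))\sigma^2$. These two properties depend only on the rows of $S$. Conditionally on rows for which they hold, \eqref{eq:exc} is valid with $(Vz)_i$ in place of $G_i$.

Fix a small $\eps>0$. First take $I=A\setminus S$, $x=0$, $t=1/\sigma$ and $y=\eps k$ in \eqref{eq:exc}. The bound is $\exp(-\eps k/\sigma+Ck)$, and $\sigma\to0$. So we can sum over $\CC$, over $S\subset A$ and over a $1/2$-net of the unit vectors supported in $S$. A seminorm is bounded on the unit sphere by twice its maximum on such a net. With \eqref{eq:dec} we get that typically $\sum_{i\in A}|(Vz)_i|\le8\eps k|z|_2$ for all $z$ supported in $A$. By \eqref{eq:id} and Proposition \ref{prop:basic}, this proves the bound on $e_\mu(z)$.

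Next let $\theta\sqrt\kappa<x_1<x_2<x$. Use \eqref{eq:exc} at the level $x_1$, with $S=A$, $I=A^c$, $t=x_1/\sigma^2$ and $y=\eps k$. Since $\sigma^2\sim\kappa\theta^2/(2\ell)$, we have $Ne^{-(1+o(1))x_1^2/(2\sigma^2)}\le k$, and the bound is $\exp(-c\eps k\ell+4k)$. We can sum over $\CC$ and over an $\eps$-net of the unit vectors supported in $A$. So typically, at each point $z'$ of this net, at most $C\eps k$ indices $i\notin A$ have $(Vz')_i>x_2$.

Any unit vector supported in $A$ is of the form $z'+z''$ with $|z''|_2\le\eps$. By (a) and \eqref{eq:markov}, at most $C\eps k$ indices have $|(Wz'')_i|>(x-x_2)/2$. By \eqref{eq:id}, $Wz'=Vz'+o(1)$ outside $A$. Since $\eps$ is arbitrary, the proof is complete. \hfill$\bullet$

\subsection{Proof of Proposition \ref{prop:S}}

We use the fine nets with $n=n_0$. Since $\sigma\le N^{-c}$, both $n_0x_0$ and the right hand side of \eqref{eq:net} are $o(k)$. So at every net point
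\begin{equation}\label{eq:G1}
\sum_{i\in I\setminus S}|G_i|=o(k)\qquad\text{for all }|I|\le n_0 .
\end{equation}

(a) For $i\in A_\mu\setminus S$ we have $(W^{\{\mu\}}z)_i=u_i+G_i-(1-a)b_\mu$, and $|b_\mu|\le C$. By \eqref{eq:u2} and \eqref{eq:G1}, the sum of the absolute values of these terms is $o(k)$. We conclude by \eqref{eq:dec} and \eqref{eq:id}.

(b) Let $\psi(x)=|x|^r$ for $|x|\le1$ and $\psi(x)=1+r(|x|-1)$ otherwise. This function is convex, and
$$f\le C\psi,\qquad \psi(x)\le r\min(|x|,x^2,|x|^r),\qquad\psi(tx)\le t^r\psi(x)\quad(t\ge1).$$
Let $z\neq0$ be as in the statement, $S=\supp z$ and $y=|z|_2$. Let $b_\mu$, $u$ and $G$ refer to the net point nearest to $z/y$. Then $y|b_\mu|\le b_*+o(1)$ for $\mu\notin\CC$. By \eqref{eq:u1} and \eqref{eq:reg},
\begin{equation}\label{eq:psiu}
\sum_{i\notin A}\psi(yu_i)\le C\sum_{\mu\in B\setminus\CC}|A_\mu|\,|yb_\mu|^r+o(k)\le(Cb_*^{r-2}+o(1))k ,
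\end{equation}
where $C$ depends on $M$ but not on $b_*$. By \eqref{eq:G1}, a bound of the same form holds for $\sum_{i\in I\setminus S}\psi((Wz)_i)$ when $I\subset A^c$ and $|I|\le n_0$. Since $z\ge0$, its restrictions satisfy the same hypotheses as $z$. So \eqref{eq:dec} extends the bound to the sum over $I$. This proves the second inequality of (b), for $b_*$ small.

For the first inequality, fix a net point and a number $y>0$, and condition on rows of $S$ which make the point regular. The variables $f(y(G_i\wedge x_0))$, $i\notin S$, are i.i.d.\ and bounded by $Cx_0^r\le N^{-c}$. As $G_i/\sigma$ is asymptotically Gaussian with bounded exponential moments, their mean is
$$(1+o(1))\,c_0c_r(y\sigma)^r=(1+o(1))\,a\,(\kappa y^2)^{r/2}.$$
By Bernstein's inequality, their sum deviates from its mean by a given multiple of $k$ with probability at most $2\exp(-ckN^{c})$. We can sum this over the $e^{Ck\ell^3}$ net points. By \eqref{eq:net} the truncation at $x_0$ changes the sum by $o(k)$. By \eqref{eq:G1} the indices in $A$ contribute $o(k)$. So typically, at all net points and for all $\CC$,
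\begin{equation}\label{eq:lln}
\frac1k\sum_{i\notin A\cup S}f(yG_i)=(\kappa y^2)^{r/2}+o(1).
\end{equation}
The left hand side is non-decreasing in $y$, so \eqref{eq:lln} is uniform for bounded $y$.

For $\zeta>0$, $x+u$ is a convex combination of $(1+\zeta)x$ and $(1+1/\zeta)u$. Since $f$ is non-decreasing, this gives the second of the inequalities
$$f\Big(\frac x{1+\zeta}\Big)-C_\zeta\psi(u)\le f(x+u)\le f((1+\zeta)x)+C_\zeta\psi(u),$$
and the first follows from the second by a change of variables. We apply them with $x=yG_i$ and $u=yu_i$, and use \eqref{eq:psiu} and \eqref{eq:lln}. The indices in $S\setminus A$ are covered by the second inequality of (b). Choosing first $\zeta$ and then $b_*$ small concludes the proof. \hfill$\bullet$

\subsection{Proof of Proposition \ref{prop:lower}}

Let $n=\lfloor c_1N\rfloor$ with $c_1<1/2$ in (a), and $n=n_0$ in (b). Fix $S$ with $|S|=n$, and condition on rows of $S$ for which every unit vector supported in $S$ is regular. For such a vector and $i\notin S$, $u_i=0$ with probability at least $1-a|B|\ge1-N^{-\gamma}$.

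In (a), the central limit theorem gives $\PP[(Wz)_i\ge\sigma]\ge\alpha:=1/8$. In (b) we use Kolmogorov's converse exponential inequality (Ledoux and Talagrand 1991, Lemma 8.1). For a sum of independent centered terms bounded by $\delta$, with variance $s^2$, it says that the level $x$ is exceeded with probability at least $\exp(-(1+o(1))x^2/(2s^2))$, provided $x/s\to\infty$ and $x\delta/s^2\to0$. Hence, for some $\gamma_1>0$,
$$\PP[(Wz)_i\ge x]\ge a^{(1+o(1))x^2/(\kappa\theta^2)}\ge\alpha:=aN^{2\gamma_1}.$$

In both cases the event says that the vector $(W_{ij})_{j\in S}$ lies in a half-space of $\R^S$ determined by $z$. These $m=N-n$ vectors, $i\notin S$, are conditionally i.i.d. Let $Q$ be their law and $Q_m$ their empirical law. Half-spaces form a class of Vapnik--Chervonenkis dimension $n+1$. The relative deviation inequality (Anthony and Shawe-Taylor 1993) and Sauer's lemma give
$$\PP\Big[\sup_H\frac{Q(H)-Q_m(H)}{\sqrt{Q(H)}}>\eps\Big]\le4\Big(\frac{2em}{n+1}\Big)^{n+1}e^{-m\eps^2/4}.$$
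Take $\eps^2=\alpha/5$. Outside this event, $Q(H)\ge\alpha$ implies $mQ_m(H)\ge N\alpha/4$. Summing over $S$, the exceptional probability is at most $\exp(Cn\log(eN/n)-N\alpha/40)$. This tends to $0$ in (a) if $c_1$ is small, and in (b) because $N\alpha=kN^{2\gamma_1}$. \hfill$\bullet$

\section{Proof of Propositions \ref{prop:formula} and \ref{prop:stable}}\label{app:stat}

{\bf Proof of Proposition \ref{prop:formula}.} The spikes of the stationary process form a stationary renewal process of intensity $p$, which we extend to $\R$. Then $\mathcal Z_t$ has the law of $\int_{-t}^0e^{\la s}d\mathcal N_s$. Expanding the square gives $v'(t)\ge qpe^{-2\la t}>0$. If $I$ is an interspike interval and $\phi=\E e^{-\la I}$, the same expansion gives
$$\lim_{t\to\infty}\E\mathcal Z_t^2=\frac p{2\la}\Big(1+2\sum_{j\ge1}\phi^j\Big)=\frac p{2\la}\Big(\frac2{1-\phi}-1\Big).$$
The potential just before a spike is $(Jp/\la)(1-e^{-\la I})$. Since the mean of $X_t$ is constant,
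$$Jp-\la\bar\rho=\frac{Jp^2}{\la}(1-\phi).$$
So the limit above is $\bar v$, which settles case (H).

In case (S), suppose that $(\kappa(q\bar v+w))^{r/2}\le2\la w$ for some $w>0$. This constant is a supersolution of \eqref{eq:w}, and $t_*=\infty$. If there is no such $w$, then for large $t$ the right hand side of \eqref{eq:w} is at least $c(1+w^{r/2})$, and $t_*<\infty$. Therefore
$$\kappa_c=\max_{w>0}\frac{(2\la w)^{2/r}}{q\bar v+w}.$$
The maximum is attained at $w=2q\bar v/(r-2)$. \hfill$\bullet$

\vskip.4cm

{\bf Proof of Proposition \ref{prop:stable}.} Let $f=f^*$ on $[x_1,\infty)$. Let $\mathcal V$ be the open set of laws $\nu$ on $\R_+$ with $\nu(f)>c$, and put $\vartheta=4x_1/(Jc)$. Take $J$ so large that $Jc/4\ge\la x_1$ and $e^{-f^*\vartheta}\ge2/3$.

Start from $\nu\in\mathcal V$. As long as $p_t\ge c/2$, the drift is at least $x_1/\vartheta$ on $[0,x_1]$. Then $f(X_t)$ does not decrease between spikes, and it equals $f^*$ after a time $\vartheta$ without Poisson marks. So $p_t\ge2c/3$ for $t\le\vartheta$, and $p_t\ge2f^*/3$ for $t\ge\vartheta$. By continuity of $p_t$ this holds for all times. In particular $\Phi_t\mathcal V\subset\mathcal V$ for $t\ge\vartheta$.

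Let $X$ and $X'$ be two solutions started in $\mathcal V$ and driven by the same Poisson measure. Let $\mathcal D(s)$ be the supremum of $|p_t-p'_t|$ over $t\ge s$ and over all such pairs. List the marks backwards from time $t$, as $t=t_0>t_1>t_2>\dots$, extending the Poisson measure to negative times. Let $j\ge0$ be the first index with $t_j-t_{j+1}>\vartheta$. It takes the value $i$ with probability at most $(f^*\vartheta)^i$.

Suppose $t-(j+1)\vartheta\ge s$. If $j=0$, then $f(X_t)=f(X'_t)=f^*$. If $j\ge1$, both processes are reset at time $t_j$. Until a mark is accepted by only one of them, $|X-X'|\le Jj\vartheta\,\mathcal D(s)$. The heights of the marks are uniform and independent of their times, and $J\vartheta$ does not depend on $J$. So the conditional mean of $|f(X_t)-f(X_t')|$, given the times of the marks, is at most $Cj^2\mathcal D(s)$, with $C$ independent of $J$. Letting $t\to\infty$ we obtain, for $J$ large,
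$$\mathcal D(\infty)\le C\,\mathcal D(s)\sum_{i\ge1}i^2(f^*\vartheta)^i\le\frac12\,\mathcal D(s).$$
Letting $s\to\infty$ gives $\mathcal D(\infty)=0$.

If $L$ is large, then with probability close to $1$ the interval $[t-L,t]$ contains a mark preceded by a gap longer than $\vartheta$. Both processes are reset at this mark, and the same coupling shows that $d(\Phi_t\nu,\Phi_t\nu')\to0$ uniformly over $\nu,\nu'\in\mathcal V$. Each orbit is tight, because $X_t\le X_0+Jf^*/\la$. Taking $\nu'=\Phi_s\nu$ with $s\ge\vartheta$, we see that $\Phi_t\nu$ converges, uniformly on $\mathcal V$, to a law $\rho_\infty$ which does not depend on $\nu$. This law is stationary by continuity of $\Phi_t$, and $\rho_\infty(f)\ge2f^*/3$. So it belongs to the open set $\mathcal V$, and it is stable. \hfill$\bullet$

\end{document}
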